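\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\nvec}{{\bf n}}
\newcommand{\evec}{{\bf e}}
\newcommand{\cvec}{{\bf c}}
\newcommand{\rvec}{{\bf r}}
\newcommand{\svec}{{\bf s}}
\newcommand{\uvec}{{\bf u}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\zvec}{{\bf z}}
\newcommand{\Fvec}{{\bf F}}
\newcommand{\Hvec}{{\bf H}}
\newcommand{\Pbar}{{\bar P}}
\newcommand{\Phat}{{\hat P}}
\newcommand{\Fhat}{{\hat F}}
\newcommand{\Chat}{{\hat C}}
\newcommand{\Bhat}{{\hat B}}
\newcommand{\Ehat}{{\hat E}}
\newcommand{\Rr}{{\mathbb R}}
\DeclareMathOperator{\inv}{Inv}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{A short proof of the classification of tangent unit-vector
fields in convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
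\maketitle

\begin{abstract}
Tangent boundary conditions require a unit-vector field on a convex
polyhedron to be parallel, along each face, to that face. Robbins and
Zyskin proved that such fields, continuous except at the vertices, are
classified up to homotopy by their edge orientations, kink numbers and
wrapping numbers. We give a short proof. A central projection reduces
the problem to a disc in the boundary of the truncated polyhedron.
There, two fields with the same invariants are joined by interpolating
an angle on the original faces and applying Hopf's degree theorem on
the others. The projection also gives an explicit field in every
homotopy class.
\end{abstract}

\section{Introduction}

Let $\Pbar\subset\Rr^3$ be a compact convex polyhedron with nonempty
interior, and let $P$ be the set left when its vertices are deleted.
Write $F^c\subset P$ for the faces and $\Fvec^c$ for their outward unit
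normals. A unit-vector field $\nvec:X\to S^2$ on a subset $X$ of $P$ is
{\it tangent} if $\nvec\cdot\Fvec^c=0$ on $X\cap F^c$ for every $c$.
The continuous tangent fields on $X$ form a space $C^0(X)$. Two of them
are {\it homotopic}, $\nvec\sim\nvec'$, if they are joined by tangent
fields $\Hvec_t$, $0\le t\le1$, with $\Hvec_t(\xvec)$ jointly
continuous in $\xvec$ and $t$.

Robbins \& Zyskin \cite{rz} showed that three families of invariants
determine the homotopy class of a field in $C^0(P)$. Our purpose is to
prove their theorem more simply. In Section~\ref{sec:trunc} we replace
$P$ by a two-dimensional subset $D$. Section~\ref{sec:inv} recalls the
invariants and derives their sum rules, and Section~\ref{sec:rep}
realises all values which these rules allow. The classification theorem
is proved in Section~\ref{sec:class}. Its proof uses neither the sum
rules nor the representatives. Beyond the lifting of circle-valued
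maps, we assume only the textbook facts about degree stated in
Section~\ref{sec:inv}, which the original argument also needs.

The main point is to explain why no Hopf invariant appears, although
it does appear when the boundary values are held constant. As observed
in \cite{rz}, the reason lies at the vertices: cutting one off exposes
a face on which the field is unconstrained. We use this freedom on the
domain itself. Projecting from a point just outside that face flattens
the truncated polyhedron onto its remaining faces, and this disposes
of the interior for all fields at once.

Tangent fields model nematic liquid crystals in polyhedral cells, and
the classification underlies the energy bounds surveyed by Majumdar,
Robbins \& Zyskin \cite{mrz}. We know of two earlier proofs. In
\cite{rz}, a representative is built for each class, and a given field
is matched to it on the edges and then on the faces, with a homotopy
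extension after each stage. Five further deformations then confine the
discrepancy to a bubble and expel it through a channel.
Zyskin~\cite{z} treats director fields on contractible polyhedra, a
wider class of domains than ours. He quotes the truncation step from
\cite{rz} and works skeleton by skeleton with Eilenberg's obstruction
classes. This involves choosing homotopies on the edges and showing that
the obstructions on the faces do not depend on the choice. In the proof
below there is no separate stage for the edges, and no extension
problem to solve in the interior.

Several ingredients are borrowed. The invariants, the interpolation of
angles and the extension along rays through a vertex come from
\cite{rz}. Testing a map on the boundary of a prism is standard in
obstruction theory, and is used for this problem in \cite{z}. Central
projection from beyond a face is classical; it gives Schlegel diagrams
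and the usual proof of the homotopy extension property
\cite[Proposition~0.16]{hatcher}. The simplification comes from
applying it to the polyhedron first, and then comparing the two fields
directly on whole faces.

\section{The truncated polyhedron}\label{sec:trunc}

Let the vertices be $\vvec^1,\dots,\vvec^v$ and the edges $E^b$. For
each $a$, take a plane $C^a$ strictly separating $\vvec^a$ from the
other vertices. It cuts from $\Pbar$ a closed pyramid $\Lambda^a$ with
apex $\vvec^a$, and we require these pyramids to be disjoint. The
closed convex polyhedron which remains after the cuts is the {\it
truncated polyhedron} $\Phat$.

The faces of $\Phat$ are the {\it cleaved faces} $\Chat^a=C^a\cap P$,
which are disjoint, and the {\it truncated faces}
$\Fhat^c=F^c\cap\Phat$. Two truncated faces meet, if at all, in a {\it
truncated edge} $\Ehat^b=E^b\cap\Phat$. Around $\partial\Fhat^c$, the
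truncated edges alternate with the {\it cleaved edges}
$\Bhat^{ac}=\Chat^a\cap\Fhat^c$. Put
\begin{equation}
  \Sigma=\bigcup_c\Fhat^c,\qquad
  D=\Sigma\cup\Chat^2\cup\dots\cup\Chat^v .
\end{equation}
Thus $D$ consists of all the faces of $\Phat$ except $\Chat^1$.

\begin{prop}\label{prop:reduce}
Let $X$ be $P$ or $\Phat$. Every field in $C^0(D)$ extends to a field
in $C^0(X)$. Two fields in $C^0(X)$ are homotopic if and only if their
restrictions to $D$ are homotopic.
\end{prop}

\begin{proof}
We first construct a continuous map $\rvec:X\to D$ which fixes $D$
pointwise and sends $X\cap F^c$ into $\Fhat^c$ for every $c$.

Place the origin in the interior of $\Lambda^1$. The polyhedron
$Q=\Phat\cup\Lambda^1$, obtained by omitting the first cut, is convex
and has the origin in its interior. Hence $Q=\{\mu\le1\}$, where $\mu$
is a maximum of finitely many linear forms and is positive away from
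the origin. If $\ell$ is the linear form with $C^1=\{\ell=1\}$, then
\[
  \Phat=\{\mu\le1,\ \ell\ge1\},\qquad D=\{\mu=1,\ \ell\ge1\}.
\]
So for $X=\Phat$ the required map is
\begin{equation}\label{eq:r}
  \rvec(\xvec)=\xvec/\mu(\xvec).
\end{equation}
For $X=P$, extend $\rvec$ continuously to each
$\Lambda^a-\{\vvec^a\}$ by making it constant on the segments from
$\vvec^a$ to $\Chat^a$. If such a segment meets $F^c$, its endpoint on
$\Chat^a$ lies in $\Fhat^c$ and is fixed by $\rvec$. Therefore
$\rvec(F^c)\subset\Fhat^c$.

Composition with $\rvec$ extends tangent fields, and homotopies of
tangent fields, from $D$ to $X$. Moreover, $X$ and $X\cap F^c$ are
convex, since deleting extreme points preserves convexity. For
$\nvec\in C^0(X)$, the fields
\begin{equation}\label{eq:flatten}
  \xvec\mapsto\nvec\big((1-t)\xvec+t\,\rvec(\xvec)\big),
  \qquad 0\le t\le1,
\end{equation}
are therefore defined and tangent, and so $\nvec\sim\nvec\circ\rvec$.
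If $\nvec$ and $\nvec'$ are homotopic on $D$, it follows that
$\nvec\sim\nvec\circ\rvec\sim\nvec'\circ\rvec\sim\nvec'$. The converse
holds by restriction.
\end{proof}

\section{Invariants}\label{sec:inv}

Let $\nvec$ belong to $C^0(P)$ or $C^0(\Phat)$. Along $\Ehat^b$ it is
orthogonal to two independent normals. By continuity, it is constantly
equal there to one of the two unit vectors parallel to the edge.

\begin{defn}
This vector is the edge orientation $\evec^b(\nvec)$.
\end{defn}

For each $c$, fix a unit vector orthogonal to $\Fvec^c$, and let
$\uvec^c(\theta)$ be its rotation through the angle $\theta$ about
$\Fvec^c$. Since $\Fhat^c$ is convex, we can write
\begin{equation}\label{eq:angle}
  \nvec(\xvec)=\uvec^c(\theta^c(\xvec)),\qquad \xvec\in\Fhat^c,
\end{equation}
with $\theta^c:\Fhat^c\to\Rr$ continuous and unique up to a constant
integer multiple of $2\pi$. Traverse $\partial\Fhat^c$ positively about
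$\Fvec^c$. The two ends of $\Bhat^{ac}$ lie on nonparallel edges, so
the increment of $\theta^c$ along $\Bhat^{ac}$ is not a multiple of
$\pi$. It therefore has a unique expression
\begin{equation}\label{eq:increment}
  \eta^{ac}+2\pi k^{ac},\qquad |\eta^{ac}|<\pi,\quad
  k^{ac}\in{\mathbb Z},
\end{equation}
in which $\eta^{ac}$ depends only on the edge orientations.

\begin{defn}
The integer $k^{ac}=k^{ac}(\nvec)$ is the kink number.
\end{defn}

Next, fix $\svec\in S^2$ with $\svec\cdot\Fvec^c\ne0$ for all $c$. No
tangent field takes the value $\svec$ on $\Sigma$, and in particular
none does so on $\partial\Chat^a$.

Let $f$ be a continuous map from an oriented closed disc $C$ to $S^2$
with $\svec\notin f(\partial C)$. We write $\deg(f,C,\svec)$ for its
Brouwer degree, the algebraic number of preimages of $\svec$. It changes
sign with the orientation of $C$. When $\svec$ has a single preimage,
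it is the winding number about $\svec$ of the image of a small positive
loop around that point. We use two standard facts.

\begin{itemize}
\item[(A)] {\it Additivity} \cite[IV.5 and VIII.4]{dold}. Let $f$ be a
continuous map from an oriented two-sphere to $S^2$. If $f^{-1}(\svec)$
is covered by the interiors of disjoint closed discs $C_1,\dots,C_m$,
then $\deg f=\sum_j\deg(f,C_j,\svec)$.
\item[(B)] {\it Hopf's degree theorem} \cite[Corollary~4.25]{hatcher}.
A continuous map from the boundary of a three-ball to $S^2$ extends
continuously over the ball if and only if its degree is zero.
\end{itemize}

\begin{defn}
The wrapping number is $w^a(\nvec)=\deg(\nvec,\Chat^a,\svec)$, where
$\Chat^a$ is oriented by the outward normal of $\Phat$.
\end{defn}

In \cite{rz}, $w^a$ is the degree of the map of a sphere obtained by
gluing $\nvec|_{\Chat^a}$ to a second disc, on which the boundary values
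are contracted along shortest geodesics to $-\svec$. The image of the
second disc misses $\svec$, so the two definitions agree by (A). We
write $\inv(\nvec)$ for the whole collection $\{\evec^b,k^{ac},w^a\}$.

Let $q^c$ be the number of cleaved edges of $\Fhat^c$ for which
exactly one of the two adjoining edge orientations points in the
positive direction of $\partial\Fhat^c$. A primed sum runs over the
cleaved edges of $\Fhat^c$.

\begin{prop}\label{prop:sum}
The invariants satisfy
\begin{equation}\label{eq:sum}
  {\sum_a}' k^{ac}=\half q^c-1\quad\text{for every }c,
  \qquad\qquad \sum_{a=1}^v w^a=0 .
\end{equation}
\end{prop}

\begin{proof}
The angle $\eta^{ac}$ is the exterior angle of $F^c$ at $\vvec^a$,
reduced by $\pi$ if $\Bhat^{ac}$ is counted in $q^c$. The exterior
angles add up to $2\pi$, so
\begin{equation}\label{eq:total}
  {\sum_a}'\big(\eta^{ac}+2\pi k^{ac}\big)
  =2\pi\Big(1-\half q^c+{\sum_a}'k^{ac}\Big).
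\end{equation}
The left side is the increment of $\theta^c$ around $\partial\Fhat^c$,
which is zero. By (A), $\sum_a w^a$ is the degree of $\nvec$ on
$\partial\Phat$, which is zero by (B).
\end{proof}

\section{Representatives}\label{sec:rep}

By Proposition~\ref{prop:reduce}, a representative need only be
written down on $D$. On each face of $\Phat$ we use polar coordinates
$(\rho,\phi)\mapsto\rho\,\zvec(\phi)+(1-\rho)\cvec$, $0\le\rho\le1$.
Here $\cvec$ is an interior point of the face, and $\zvec(\phi)$ goes
once positively around its boundary as $\phi$ increases by $2\pi$.

\begin{prop}\label{prop:rep}
Any edge orientations $\evec^b$ and integers $k^{ac}$, $w^a$ which
satisfy (\ref{eq:sum}) are the invariants of a field in $C^0(P)$.
\end{prop}

\begin{proof}
Start on a truncated edge $\Ehat^b$ of $\Fhat^c$, with an angle
$\theta^c$ such that $\uvec^c(\theta^c)=\evec^b$. Continue $\theta^c$
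around $\partial\Fhat^c$, keeping it constant on the truncated edges
and changing it linearly by (\ref{eq:increment}) on the cleaved edges.
By (\ref{eq:sum}) and (\ref{eq:total}) it returns to its initial
value. Extend it over the face by
$\theta^c(\rho,\phi)=\rho\,\theta^c(1,\phi)$. The fields
(\ref{eq:angle}) take the prescribed values on all truncated edges, so
they fit together into a tangent field $\nvec$ on $\Sigma$. Its kink
numbers are the given ones.

Identify $S^2$ with ${\mathbb C}\cup\{\infty\}$, preserving
orientation, so that $\svec=\infty$. Then $\nvec$ is finite on
$\partial\Chat^a$. For $a\ge2$, extend it over $\Chat^a$ by
\begin{equation}
  \nvec(\rho,\phi)=\nvec(1,\phi)+\frac{1-\rho}{\rho}\,e^{-iw^a\phi},
\end{equation}
with the value $\infty$ at $\rho=0$. This map is continuous, and the
centre is the only preimage of $\svec$. Near it,
$1/\nvec=\rho\,e^{iw^a\phi}(1+O(\rho))$, so the wrapping number is
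$w^a$. We now have $\nvec\in C^0(D)$. Its extension
$\nvec\circ\rvec\in C^0(P)$ has all the required invariants except
possibly $w^1$, and that one is correct by
Proposition~\ref{prop:sum}.
\end{proof}

\section{Classification}\label{sec:class}

For $X=\Phat$, the following is Theorem~1 of \cite{rz}. The case $X=P$
is the problem posed in the Introduction.

\begin{thm}\label{thm:main}
Let $X$ be $P$ or $\Phat$. Two fields $\nvec,\nvec'\in C^0(X)$ are
homotopic if and only if $\inv(\nvec)=\inv(\nvec')$.
\end{thm}

\begin{proof}
Consider the prism $\Pi^a=\Chat^a\times[0,1]$. A tangent homotopy
$\Hvec$ from $\nvec|_\Sigma$ to $\nvec'|_\Sigma$ gives a continuous map
$\Hvec^a:\partial\Pi^a\to S^2$, equal to $\nvec$ on the bottom,
$\nvec'$ on the top and $\Hvec$ on the sides. It omits $\svec$ on the
sides, and the two ends are oppositely oriented. So by (A),
\begin{equation}\label{eq:prism}
  \deg\Hvec^a=w^a(\nvec')-w^a(\nvec).
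\end{equation}

Suppose that $\Hvec$ is a homotopy from $\nvec$ to $\nvec'$ on $X$.
The edge orientations and kink numbers of $\Hvec_t$ are continuous in
$t$ and take discrete values, so they are constant. Also, $\Hvec$
extends $\Hvec^a$ over $\Pi^a$, so the wrapping numbers agree by (B)
and (\ref{eq:prism}).

Conversely, suppose that $\inv(\nvec)=\inv(\nvec')$. On each $\Fhat^c$,
choose angles $\theta^c$ and $\theta'^c$ for the two fields, as in
(\ref{eq:angle}), which agree on one truncated edge. Both are constant
on every truncated edge, and they have the same increment
(\ref{eq:increment}) along every cleaved edge. Hence they agree on all
the truncated edges of $\Fhat^c$. The tangent fields
\begin{equation}\label{eq:interpolate}
  \Hvec_t=\uvec^c\big((1-t)\theta^c+t\,\theta'^c\big)
  \qquad\text{on }\Fhat^c
\end{equation}
are thus equal to $\evec^b$ on $\Ehat^b$ for all $t$, and so they fit
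together into a homotopy on $\Sigma$.

By (\ref{eq:prism}) each $\Hvec^a$ has degree zero, and by (B) it
extends over $\Pi^a$. The cleaved faces are disjoint and carry no
boundary condition in their interiors. These extensions, for $a\ge2$,
therefore complete $\Hvec$ to a tangent homotopy on $D$.
Proposition~\ref{prop:reduce} gives $\nvec\sim\nvec'$.
\end{proof}

Together with Propositions~\ref{prop:sum} and~\ref{prop:rep}, the
theorem shows that $\inv$ is a bijection from the homotopy classes of
$C^0(P)$, or of $C^0(\Phat)$, onto the solutions of the sum rules
(\ref{eq:sum}).

\section{Concluding remarks}

The map $\rvec$ does not depend on the field, so the deformation
(\ref{eq:flatten}) applies equally to continuous families of fields.
Restriction $C^0(P)\to C^0(D)$ is therefore a homotopy equivalence for
the compact-open topologies, with inverse given by composition with
$\rvec$.

The proof of Proposition~\ref{prop:reduce} uses neither the dimension
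of $\Pbar$ nor any property of $S^2$. It holds unchanged for a convex
polytope of higher dimension and for maps into any space, with each
facet required to map into a prescribed subspace. In all such problems,
deleting the vertices allows the interior to be discarded.

\end{document}
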